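\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Coordinate-dependent mass from a fast environment:\\
effective Hamiltonian and admissible operator orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a particle of bare mass $m$ which acquires a coordinate-dependent
mass $m(x)$ through a non-linear coupling to oscillators with frequencies above
$\Lambda$. The low-energy Hamiltonian is determined for arbitrary coupling
strength. It contains the kinetic energy obtained by a point canonical
transformation, the zero-point energy of the dressed oscillators, and a
potential $W\sim\hbar^2$ which is given in closed form. The error in the energy
levels is proved to be of order $1/\Lambda$, uniformly in the number of
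oscillators and in the high-frequency cutoff. Furthermore, every such
environment obeys
\[
W(x)\le-\frac{\hbar^2}{64}\,\frac{m(x)+m}{m(x)-m}\,\frac{m'(x)^2}{m(x)^3}\;,
\]
with equality for a single oscillator, and every regular potential strictly
below this bound is produced by three oscillators. Any ordering can thus be
realised up to an additive constant. If the non-linearity is localised, however,
the point canonical ordering never occurs, and Weyl ordering requires a mass
enhancement by a factor of three; this threshold is sharp.
\end{abstract}

\section{Introduction}
\label{intro}

Following Feynman and Vernon \cite{FV} and Caldeira and Leggett \cite{CL}, a
collective coordinate is commonly described by the action which remains after
its environment has been eliminated. If the environment is fast, this action is
local in time, and a non-linear coupling leaves its trace in a
coordinate-dependent mass $m(x)=mM(x)$. The classical Lagrangian, however, does
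not tell us how to order the factors in $p^2/2m(x)$. To fix ideas, we put
$\hbar=m=1$ and recall two standard candidates. The point canonical
transformation (pct) to the coordinate $\int M^{1/2}dx$ leads to
\begin{equation}
\label{pct}
H_{\rm pct}=\tfrac12\,M^{-1/4}\,p\,M^{-1/2}\,p\,M^{-1/4}\;,
\end{equation}
whereas the mid-point rule for the path integral gives the Weyl ordered operator
\begin{equation}
\label{weyl}
H_{\rm W}=\tfrac18\big(M^{-1}p^2+2pM^{-1}p+p^2M^{-1}\big)
=H_{\rm pct}-\frac{M'^2}{32M^3}\;.
\end{equation}
A whole family of further possibilities is due to von Roos \cite{Roos}.

Eckern, Gruber and Schwab \cite{EGS} asked which operator is selected by the
environment itself. Working to first order in $M-1$, they found two terms which
are contained neither in (\ref{pct}) nor in (\ref{weyl}), and concluded that the
mass alone does not, in general, determine the low-energy theory. The case in
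which the induced mass is comparable to the bare one, which they regarded as the
most relevant, was left open.

The problem is related to the motion of a particle which is confined to a
submanifold by a stiff potential \cite{JK,Costa,FH,Mitchell}. Kaplan, Maitra and
Heller \cite{KMH} argued that an essentially arbitrary potential of order
$\hbar^2$ can be generated by a suitable choice of the confinement. The most
complete rigorous treatment known to us is that of Wachsmuth and Teufel
\cite{WT}, who derive the effective Hamiltonian, with error estimates, for a
fixed finite number of fast coordinates. Coordinate-dependent masses also appear
in the second-order Born-Oppenheimer approximation \cite{PST,Requist}. For a
fixed number of oscillators, the existence of an effective Hamiltonian is
therefore to be expected; but these results do not control the limit of many
oscillators with an unbounded spectrum. For a field, Hiroshima \cite{Hiroshima}
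has recently established the corresponding scaling limit of the Pauli-Fierz
model, with massless photons and an ultraviolet cutoff. There the coupling is
translationally invariant and the mass is constant, so that no ordering problem
arises.

In the present paper we obtain three results, none of which assumes weak
coupling. (I) The effective Hamiltonian is found explicitly, with an error bound
of optimal order which does not depend on the number of oscillators or on their
highest frequency. (II) Its deviation from (\ref{pct}) obeys a sharp inequality
which involves only $M(x)$. (III) This inequality is essentially the only
restriction, so that we can decide which orderings an environment is able to
produce.

The model is defined in Sect.~\ref{model}. In Sect.~\ref{cont} we explain, with
the Josephson junction as an example, why uniform estimates are needed. The main
part is Sect.~\ref{eff}: starting from an exact factorisation of the
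Hamiltonian, we arrive at (I) in Sect.~\ref{res}, at (II) in Sect.~\ref{bound},
and at (III) in Sect.~\ref{inverse}. A summary, including the limitations of the
results, is given in Sect.~\ref{con}.

\section{The non-linearly coupled model}
\label{model}

We study the Hamiltonian
\begin{equation}
\label{H}
H=\frac{p^2}{2}+V(x)+\frac12\sum_{\mu=1}^N
\Big[p_\mu^2+\omega_\mu^2\big(x_\mu-f_\mu(x)\big)^2-\omega_\mu\Big]\;,
\qquad x\in\mathbb R\;.
\end{equation}
Each oscillator may have its own coupling function. The ``polaronic toy model''
of \cite{EGS} is the case $N=1$, with $g=-\omega_\mu^2f_\mu$. We collect the
derivatives $f_\mu'(x)$ in a real vector $u(x)$, which is taken to be twice
continuously differentiable, and assume that
\begin{equation}
\label{ass}
\omega_\mu\ge\Lambda\ge1\;,\qquad |u(x)|,\ |u'(x)|,\ |u''(x)|\le b\;,
\end{equation}
where $|\cdot|$ is the Euclidean length. The number $b$ need not be small.
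\emph{Throughout, $C$ denotes positive constants which depend on $b$ only.} In
particular, they do not depend on $N$, on the frequencies, or on $V$.

The environment will enter through the kernels
\begin{equation}
\label{kappa}
\kappa_{rs}(x,\omega)=\sum_\mu u^{(r)}_\mu(x)\,u^{(s)}_\mu(x)\,
\frac{\omega_\mu^2}{\omega^2+\omega_\mu^2}\;,\qquad r,s\in\{0,1\}\;,
\end{equation}
with $u^{(0)}=u$ and $u^{(1)}=u'$. The classical low-frequency mass is
\begin{equation}
M(x)=1+\kappa_{00}(x,0)=1+|u(x)|^2\;.
\end{equation}

It is convenient to use the displacements $y_\mu=x_\mu-f_\mu(x)$ as coordinates,
which amounts to the Lang-Firsov transformation \cite{LF}. Let $D=\partial_x$ at
fixed $y$, $\nabla=\nabla_y$, and $\Omega={\rm diag}(\omega_\mu)$. Then $H$ is
the self-adjoint operator defined by the quadratic form
\begin{equation}
\label{Q0}
Q(\Psi)=\tfrac12\|(D-u\cdot\nabla)\Psi\|^2+\tfrac12\|\nabla\Psi\|^2
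+\tfrac12\|\Omega y\Psi\|^2+\langle\Psi,(V-\tfrac12\tr\Omega)\Psi\rangle\;.
\end{equation}
The potentials admitted below are continuous and bounded from below. Smooth
functions of compact support are thus a form core, on which partial integrations
can be performed. A subscript $y$ on a norm or scalar product indicates
integration over $y$ only, at fixed $x$. Components of vector-valued functions
are summed over, $\|\cdot\|_2$ is the Hilbert-Schmidt norm of a matrix, and a
superscript $t$ denotes transposition.

\section{Continuous spectra and Josephson junctions}
\label{cont}

If all $f_\mu$ are proportional to one function $g(x)$, the environment is
characterised by the usual spectral density $J(\nu)$, and
\begin{equation}
\kappa_{00}(x,\omega)=g'(x)^2\,\frac2\pi\int_\Lambda^\infty
\frac{J(\nu)\,d\nu}{\nu(\omega^2+\nu^2)}\;.
\end{equation}
For bounded $g'$, $g''$ and $g'''$, the second condition in (\ref{ass}) merely
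says that the induced mass is finite, $\int J(\nu)\nu^{-3}d\nu<\infty$.

The effective action of a tunnel junction \cite{AES,ESA} corresponds to two such
environments, which are coupled to $\sin(\phi/2)$ and $\cos(\phi/2)$; see
\cite{EGS}, Sect.~3. The phase $\phi$ plays the role of $x$, and
\begin{equation}
\label{MJ}
M(\phi)=1+\frac{C_{\rm qp}}{C_{\rm J}}\Big(1-\frac13\cos\phi\Big)\;,
\end{equation}
where $C_{\rm J}$ and $C_{\rm qp}$ are the geometric and the quasiparticle
capacitance. For this system, Weyl ordering was proposed by Ambegaokar, as
reported in \cite{EGS}; perturbative corrections to canonical quantisation were
studied in \cite{PB}.

The spectral densities vanish below the pair-breaking threshold, but they are
Ohmic at high frequencies. Consequently $|u|$ remains bounded when the cutoff is
removed, while $\sum_\mu\omega_\mu u_\mu^2$ diverges logarithmically. An error
estimate which involves $N$, or any positive moment of the frequencies of this
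or higher order, is of no use in such a situation. An estimate which involves
only $b$ and $\Lambda$, on the other hand, applies to all discretisations and
cutoffs at once.

\section{Effective Hamiltonian and operator ordering}
\label{eff}

\subsection{The dressed oscillators: an exact factorisation}

Consider the matrix $G=1+uu^t$, for which $1\le G\le M$, $Gu=Mu$, and
$G^{-1}=1-uu^t/M$. The terms of (\ref{Q0}) which do not contain $D$ describe the
oscillators $\frac12(-\nabla\cdot G\nabla+y\cdot\Omega^2y)$. We define the
positive matrices
\begin{equation}
\mathcal N=(G^{1/2}\Omega^2G^{1/2})^{1/2}\;,\qquad
K=G^{-1/2}\mathcal NG^{-1/2}\;,\qquad \Sigma=K^{-1}\;,
\end{equation}
so that $KGK=\Omega^2$. The eigenvalues $\nu_i\ge\Lambda$ of $\mathcal N$ are the
dressed frequencies. With
\begin{equation}
A=\nabla+Ky\;,\qquad A^+=-\nabla+Ky\;,\qquad
[A_\mu,A^+_{\mu'}]=2K_{\mu\mu'}\;,
\end{equation}
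the oscillator Hamiltonian equals $\frac12A^+\cdot GA+\frac12\tr\mathcal N$. Its
normalised ground state $\chi\propto\exp(-y\cdot Ky/2)$ is annihilated by $A$.
The states obtained by applying $n$ factors $A^+$ to $\chi$ will be called
$n$-quantum states. They are orthogonal for different $n$, and have parity
$(-1)^n$ under $y\to-y$. The shift of the zero-point energy is
\begin{equation}
\label{eps}
\varepsilon(x)=\tfrac12\tr(\mathcal N-\Omega)
=\int_0^\infty\frac{d\omega}{2\pi}\,\ln\big[1+\kappa_{00}(x,\omega)\big]\;,
\end{equation}
as follows from
$\det(\omega^2+\mathcal N^2)/\det(\omega^2+\Omega^2)=1+\kappa_{00}$. We write
$U=V+\varepsilon$.

The relation $\Sigma\Omega^2\Sigma=G$ implies $\Sigma\le M^{1/2}/\Lambda$. Hence,
if $P$ denotes the projector onto $\chi$ and $P^\perp=1-P$,
\begin{equation}
\label{gap}
\|P^\perp\Phi\|_y\le C\Lambda^{-1/2}\|A\Phi\|_y\;.
\end{equation}
Differentiating the same relation once and twice, and introducing
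$T=\Sigma'K$, we find
\begin{equation}
\label{syl}
TG+GT^t=G'\;,\qquad \Sigma''KG+GK\Sigma''=G''-2TGT^t\;.
\end{equation}
A central role is played by the vector
\begin{equation}
\label{c}
c=\tfrac12\Sigma(Ku)'=\tfrac12(u'-Tu)\;.
\end{equation}
Multiplying the first equation in (\ref{syl}) by $u$ from both sides gives
$M\,u\cdot Tu=|u|^2\,u\cdot u'$. Inserting instead $G=1+uu^t$ into that equation
gives a formula for $T+T^t$. The results are
\begin{equation}
\label{uc}
u\cdot c=\frac{M'}{4M}\;,\qquad T+T^t=2(cu^t+uc^t)\;.
\end{equation}

In the cross term of (\ref{Q0}) we now substitute $\nabla=A-Ky$. A partial
integration in $x$ shows that
\[
\re\langle D\Psi,(Ku\cdot y)\Psi\rangle
=-\langle\Psi,(Kc\cdot y)\Psi\rangle=-\re\langle c\Psi,A\Psi\rangle\;,
\]
where the last step uses that $c\cdot\nabla$ is anti-Hermitian. With the
abbreviation $B=uD+c$, we obtain the exact identities
\begin{align}
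Q(\Psi)&=\tfrac12\|D\Psi\|^2+\tfrac12\langle A\Psi,GA\Psi\rangle
-\re\langle B\Psi,A\Psi\rangle+\langle\Psi,U\Psi\rangle
\label{Q1}\\
&=\tfrac12\|(D-u\cdot A)\Psi\|^2+\tfrac12\|(A-c)\Psi\|^2
+\langle\Psi,(U-\tfrac12|c|^2)\Psi\rangle\;.
\label{Q2}
\end{align}
The second form exhibits $H$ as a sum of squares plus a potential. It will
provide the lower bounds which are needed at strong coupling.

\subsection{The dressed oscillators: effective Hamiltonian}
\label{heff}

Differentiating the normalised Gaussian, and using $y=\frac12\Sigma(A+A^+)$, we
obtain the two-quantum state
\begin{equation}
\label{chi1}
\chi'=\tfrac18\,A^+\cdot\Sigma'A^+\chi\;.
\end{equation}
The operator $A^+\cdot GA$ conserves the number of quanta and is invertible on
the three-quantum states. There is thus a unique three-quantum state $\Theta(x)$
with
\begin{equation}
\label{Theta}
A^+\cdot GA\,\Theta=u\cdot A^+\chi'\;.
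\end{equation}
It is continuously differentiable in $x$, being the solution of a finite linear
system with such coefficients. For $\psi\in C_c^\infty(\mathbb R)$ we define
\begin{equation}
\label{trial}
\Psi_0=I\psi\equiv\psi\chi\;,\qquad
\Psi_1=y\cdot G^{-1}(u\psi'+c\psi)\,\chi+\psi\,\Theta\;.
\end{equation}
The map $I$ is an isometry with $II^+=P$. Note that $\Psi_0$ is even in $y$ and
$\Psi_1$ is odd. Since
\begin{equation}
\label{AB}
A\Psi_1=G^{-1}(u\psi'+c\psi)\chi+\psi A\Theta\;,\qquad
B\Psi_0=(u\psi'+c\psi)\chi+u\psi\chi'\;,
\end{equation}
we have $A^+\cdot GA\Psi_1=A^+\cdot B\Psi_0$. Two terms therefore cancel in the
sesquilinear form belonging to (\ref{Q1}). For every $\Phi$ in the form domain,
what remains is
\begin{equation}
\label{weak}
Q(\Phi,\Psi_0+\Psi_1)=\langle\Phi,Y+U\Psi_0\rangle
+\tfrac12\langle D\Phi,D\Psi_1\rangle-\tfrac12\langle A\Phi,B\Psi_1\rangle
+\langle\Phi,U\Psi_1\rangle\;,
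\end{equation}
where
\begin{equation}
\label{Y}
Y=-\tfrac12D^2\Psi_0+\tfrac12D(u\cdot A\Psi_1)-\tfrac12\,c\cdot A\Psi_1\;.
\end{equation}
We evaluate
$\langle\Psi_0,Y\rangle=\frac12\|D\Psi_0\|^2-\frac12\langle B\Psi_0,A\Psi_1\rangle$
by means of (\ref{AB}), separating the zero- and two-quantum parts. With
$G^{-1}=1-uu^t/M$ this gives
\begin{equation}
\langle\Psi_0,Y\rangle=\int dx\,\Big[\frac1{2M}\big|\psi'-(u\cdot c)\psi\big|^2
+W|\psi|^2\Big]\;,
\end{equation}
where
\begin{equation}
\label{W}
W(x)=-\tfrac12|c|^2+\tfrac12\|\chi'\|_y^2
-\tfrac12\langle\chi',u\cdot A\Theta\rangle_y\;.
\end{equation}
By (\ref{uc}), the first term in the integral is precisely the quadratic form of
$H_{\rm pct}$. Polarisation yields $I^+Y=(H_{\rm pct}+W)\psi$, and we are led to
\begin{equation}
\label{Heff}
H_{\rm eff}=H_{\rm pct}+V(x)+\varepsilon(x)+W(x)\;.
\end{equation}

To make $W$ explicit, let $\hat u_i$ and $\hat v_i$ be the components of
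$G^{-1/2}u$ and $G^{-1/2}u'$ in an eigenbasis of $\mathcal N$. According to
(\ref{syl}), the matrix $G^{-1/2}\Sigma'G^{-1/2}$ has the elements
\begin{equation}
\gamma_{ij}=\frac{\hat u_i\hat v_j+\hat v_i\hat u_j}{\nu_i+\nu_j}\;.
\end{equation}
The components of $G^{1/2}A$ are $(2\nu_i)^{1/2}d_i$, with canonical Bose
operators $d_i$. Thus
\[
\chi'=\tfrac14\sum_{ij}(\nu_i\nu_j)^{1/2}\gamma_{ij}\,d_i^+d_j^+\chi\;,\quad
u\cdot A^+=\sum_i(2\nu_i)^{1/2}\hat u_id_i^+\;,\quad
A^+\cdot GA=2\sum_i\nu_id_i^+d_i\;.
\]
Using also $|c|^2=|G^{-1/2}c|^2+(u\cdot c)^2/M$, we arrive at
\begin{align}
W={}&-\frac{M'^2}{32M^3}
-\frac18\sum_i\Big(\hat v_i-\sum_j\gamma_{ij}\nu_j\hat u_j\Big)^2
+\frac1{16}\sum_{ij}\nu_i\nu_j\gamma_{ij}^2
\nonumber\\
&-\frac1{48}\sum_{ijl}\frac{\nu_i\nu_j\nu_l}{\nu_i+\nu_j+\nu_l}
\big(\gamma_{ij}\hat u_l+\gamma_{jl}\hat u_i+\gamma_{li}\hat u_j\big)^2\;.
\label{Wexp}
\end{align}
The first term converts $H_{\rm pct}$ into $H_{\rm W}$. The other three,
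together with $\varepsilon$, form the potential which has to be added to $V$ in
a mid-point path integral.

After the squares have been expanded, (\ref{Wexp}) is a polynomial in
$\hat u_i,\hat v_i$ whose coefficients are bounded, continuous functions of the
frequencies, homogeneous of degree zero. In particular, $W$ does not change when
all $\omega_\mu$ are multiplied by a common factor. Moreover, the three sums
depend only on the measures $\sum_i\hat u_i^{(r)}\hat u_i^{(s)}\delta_{\nu_i}$,
where $\hat u^{(0)}=\hat u$ and $\hat u^{(1)}=\hat v$. These are fixed by the
kernels (\ref{kappa}), since
\begin{equation}
\sum_i\frac{\hat u_i^{(r)}\hat u_i^{(s)}\nu_i^2}{\omega^2+\nu_i^2}
=u^{(r)}\cdot(G+\omega^2\Omega^{-2})^{-1}u^{(s)}
=\kappa_{rs}-\frac{\kappa_{r0}\kappa_{0s}}{1+\kappa_{00}}\;.
\end{equation}
Suppose that the kernels of a sequence of discretisations converge, for all
$\omega\ge0$, to those of a continuous spectrum. The limits vanish as
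$\omega\to\infty$, so that no weight escapes to infinite frequency. By the
continuity theorem for Stieltjes transforms the measures converge weakly, and
hence $W(x)$ converges. Thus $W$ is finite without a cutoff, even when
$\varepsilon$ is not.

\subsection{Uniform estimates: oscillator states}
\label{est}

We have to bound the derivatives of $\chi$ and $\Theta$ without reference to $N$
or to the highest frequency. Let $Z$ be a symmetric matrix which solves
$ZKG+GKZ=S$. For $\hat Z=G^{-1/2}ZG^{-1/2}$ and $\hat S=G^{-1/2}SG^{-1/2}$ this
equation reads $\hat Z\mathcal N+\mathcal N\hat Z=\hat S$, so that
$(\hat Z\mathcal N)_{ij}=\nu_j\hat S_{ij}/(\nu_i+\nu_j)$. Since
$ZK=G^{1/2}\hat Z\mathcal NG^{-1/2}$ and
$\|K^{1/2}ZK^{1/2}\|_2^2=\tr(ZK)^2$, it follows that
\begin{equation}
\label{HS}
\|K^{1/2}ZK^{1/2}\|_2\le\|ZK\|_2\le M^{1/2}\|S\|_2\;.
\end{equation}
The first inequality holds for every symmetric $Z$. We apply (\ref{HS}) to the
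two equations (\ref{syl}) in turn, and note that $T'=\Sigma''K-T^2$. This gives
\begin{equation}
\label{Tb}
\|T\|_2\;,\ \|T'\|_2\;,\ |c|\;,\ |c'|\ \le C\;.
\end{equation}

In an eigenbasis of $K$, with eigenvalues $k_i$, we have $A_i=(2k_i)^{1/2}a_i$
with canonical $a_i$. On $n$-quantum states, the operators $A^+\cdot ZA^+$ and
$A\cdot ZA$ are therefore bounded by $2(n+2)\|K^{1/2}ZK^{1/2}\|_2$. Following
the idea of adiabatic transport \cite{Kato}, we introduce
\begin{equation}
\mathcal D=D-\Gamma\;,\qquad
\Gamma=\tfrac18\big(A^+\cdot\Sigma'A^+-A\cdot\Sigma'A\big)\;.
\end{equation}
By (\ref{HS}) and (\ref{Tb}), $\Gamma$ is bounded by $C$ on states with at most
three quanta. From (\ref{chi1}) and from
$[D,A]=[D,A^+]=K'y=-\frac12T^t(A+A^+)$ we obtain
\begin{equation}
\label{comm}
\mathcal D\chi=0\;,\qquad[\mathcal D,A]=-\tfrac12T^tA\;,\qquad
[\mathcal D,A^+]=-\tfrac12T^tA^+\;.
\end{equation}
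Hence $\mathcal D$ conserves the number of quanta. In particular,
$\mathcal D\chi'=\frac18A^+\cdot ZA^+\chi$ with $Z=\Sigma''-\Sigma'K\Sigma'$,
i.e.\ $ZK=T'$. Since $D=\mathcal D+\Gamma$,
\begin{equation}
\label{chib}
\|\chi'\|_y\;,\ \|\mathcal D\chi'\|_y\;,\ \|\chi''\|_y\ \le C\;.
\end{equation}

Next, suppose that $X\perp\chi$ solves $A^+\cdot GAX=A^+\cdot F$ for some
vector-valued $F$. Taking the scalar product with $X$, and using $G\ge1$ and
(\ref{gap}), we find
\begin{equation}
\label{LM}
\|AX\|_y\le\|F\|_y\;,\qquad\|X\|_y\le C\Lambda^{-1/2}\|F\|_y\;.
\end{equation}
This applies to $X=\Theta$ with $F=u\chi'$. It also applies to the three-quantum
state $X=\mathcal D\Theta$: acting with $\mathcal D$ on (\ref{Theta}), and using
(\ref{comm}) and (\ref{syl}), we obtain an equation of the same type with
\[
F=(u'-\tfrac12Tu)\chi'+u\,\mathcal D\chi'-\tfrac12G'A\Theta\;,\qquad
\|F\|_y\le C\;.
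\]
In addition,
$\mathcal D(u\cdot A\Theta)=(u'-\frac12Tu)\cdot A\Theta+u\cdot A\mathcal D\Theta$.
Returning from $\mathcal D$ to $D$, we conclude that
\begin{equation}
\label{Thb}
\|\Theta\|_y+\|\Theta'\|_y\le C\Lambda^{-1/2}\;,\qquad
\|A\Theta\|_y+\|(u\cdot A\Theta)'\|_y\le C\;.
\end{equation}
Finally, for any vector $v$ the operator $v\cdot y=\frac12\Sigma v\cdot(A+A^+)$
is bounded by $C(v\cdot\Sigma v)^{1/2}\le C\Lambda^{-1/2}|v|$ on states with at
most two quanta. Inserting these estimates into (\ref{trial}), (\ref{Y}) and
(\ref{W}), we have $|W|\le C$ and, at each $x$,
\begin{align}
\|\Psi_1\|_y&\le C\Lambda^{-1/2}\big(|\psi|+|\psi'|\big)\;,
\nonumber\\
\|D\Psi_1\|_y+\|B\Psi_1\|_y&\le C\Lambda^{-1/2}\big(|\psi|+|\psi'|+|\psi''|\big)\;,
\label{Psib}\\
\|Y\|_y&\le C\big(|\psi|+|\psi'|+|\psi''|\big)\;.
\nonumber
\end{align}

\subsection{Uniform estimates: resolvents and energy levels}
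\label{res}

We now compare $H$ with $H_{\rm eff}$. The use of a corrector such as $\Psi_1$ to
obtain estimates in operator norm is borrowed from homogenisation theory
\cite{ZP}. We assume that $U=V+\varepsilon$ is continuously differentiable and
that, for some number $z\ge z_0$,
\begin{equation}
\label{assU}
U\ge0\;,\qquad|U'|\le(U+z)^{3/2}\;.
\end{equation}
Here $z_0\ge1$ is a sufficiently large constant depending only on $b$. The first
condition fixes the zero of energy. The second one admits, for example,
polynomial and exponential growth. It holds with any $z\ge L^{1/2}$ if
$U''\le L$, because then $U'^2\le2LU$. We write $\tilde U=U+z$ and
$\|\Phi\|_Q^2=Q(\Phi)+z\|\Phi\|^2$.

For $z_0\ge\sup|c|^2$, the factorisation (\ref{Q2}) controls $(A-c)\Phi$,
$(D-u\cdot A)\Phi$ and $\tilde U^{1/2}\Phi$. Together with (\ref{gap}) this gives
\begin{equation}
\label{coer}
\|D\Phi\|+\|A\Phi\|+\|\tilde U^{1/2}\Phi\|+\Lambda^{1/2}\|P^\perp\Phi\|
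\le C\|\Phi\|_Q\;.
\end{equation}

Let $\psi\in C_c^\infty$ and $h=(H_{\rm eff}+z)\psi$. Such $h$ are dense in
$L^2$, since $H_{\rm eff}$ is essentially self-adjoint on $C_c^\infty$ (its
leading coefficient is bounded above and below, and its potential is bounded
from below). We have $H_{\rm eff}=H_0+U+w$ with $H_0=\frac12pM^{-1}p$ and
$|w|\le C$. For large $z_0$ it follows that $\|(H_0+\tilde U)\psi\|\le2\|h\|$. As
in the separation estimates of Everitt and Giertz \cite{EG}, we use
\[
2\re\langle H_0\psi,\tilde U\psi\rangle
=\int\frac{dx}{M}\big(\tilde U|\psi'|^2+U'\re\bar\psi'\psi\big)
\ge\frac12\int\frac{dx}{M}\,\tilde U|\psi'|^2-\frac12\|\tilde U\psi\|^2\;,
\]
where the inequality is a consequence of (\ref{assU}). Expanding
$\|(H_0+\tilde U)\psi\|^2$, and noting that $\psi''=-2MH_0\psi+(M'/M)\psi'$, we
obtain
\begin{equation}
\label{ell}
\|\psi''\|+\|\tilde U^{1/2}\psi'\|+\|\tilde U\psi\|\le C\|h\|\;.
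\end{equation}

Define $R=(H+z)^{-1}$ and $R_{\rm eff}=(H_{\rm eff}+z)^{-1}$, and consider the
error $\Xi=\Psi_0+\Psi_1-RIh$. Since $PY+\tilde U\Psi_0=Ih$, Eq.~(\ref{weak})
shows that $(Q+z)(\Phi,\Xi)=\mathcal R(\Phi)$, with
\begin{equation}
\mathcal R(\Phi)=\langle P^\perp\Phi,Y\rangle+\tfrac12\langle D\Phi,D\Psi_1\rangle
-\tfrac12\langle A\Phi,B\Psi_1\rangle+\langle\Phi,\tilde U\Psi_1\rangle\;.
\end{equation}
By (\ref{Psib}), (\ref{coer}) and (\ref{ell}), each term is bounded by
$C\Lambda^{-1/2}\|h\|\,\|\Phi\|_Q$. Choosing $\Phi=\Xi$, we find
\begin{equation}
\mathcal R(\Xi)=\|\Xi\|_Q^2\le C\Lambda^{-1}\|h\|^2\;.
\end{equation}
The choice $\Phi=\Psi_0+\Psi_1$ gives a quantity of the same order. Indeed,
$P^\perp\Psi_0=0$ and $A\Psi_0=0$, the functions $\Psi_0$, $D\Psi_0$, $Y$ and
$A\Psi_1$ are even in $y$, and $\Psi_1$, $D\Psi_1$ and $B\Psi_1$ are odd. Thus
\begin{equation}
\mathcal R(\Psi_0+\Psi_1)=\tfrac12\|D\Psi_1\|^2+\|\tilde U^{1/2}\Psi_1\|^2
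\le C\Lambda^{-1}\|h\|^2\;.
\end{equation}
On the other hand,
\begin{equation}
\langle h,(R_{\rm eff}-I^+RI)h\rangle=\langle Ih,\Xi\rangle=(Q+z)(RIh,\Xi)
=\mathcal R(\Psi_0+\Psi_1)-\mathcal R(\Xi)\;.
\end{equation}
The self-adjoint operator $R_{\rm eff}-I^+RI$ therefore has norm at most
$C/\Lambda$.

It remains to remove the projections. From (\ref{coer}) we have
$\|P^\perp R^{1/2}\|\le C\Lambda^{-1/2}$ and $\|R\|\le C$, so that
$\|R-PRP\|\le C\Lambda^{-1/2}$. For the spectrum a better estimate holds, since
\[
R=R^{1/2}II^+R^{1/2}+R^{1/2}P^\perp R^{1/2}\;.
\]
The second term has norm at most $C/\Lambda$, and the first has the same max-min
values as $I^+RI$. Let $E_n$ and $E_n^{\rm eff}$ denote the min-max values of $H$
and $H_{\rm eff}$, i.e.\ the eigenvalues below the essential spectrum, continued
by its threshold. Then $(E_n+z)^{-1}$ and $(E_n^{\rm eff}+z)^{-1}$ differ by at
most $C/\Lambda$. We have proved the following.

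\medskip\noindent
\textbf{Result I.} \emph{Assume (\ref{ass}) and (\ref{assU}), and let
$H_{\rm eff}$ be given by (\ref{Heff}), (\ref{eps}) and (\ref{Wexp}). Then, with
$z_0$ and $C$ depending only on $b$,}
\begin{gather}
\|I^+RI-R_{\rm eff}\|\le\frac{C}{\Lambda}\;,\qquad
\|R-IR_{\rm eff}I^+\|\le\frac{C}{\Lambda^{1/2}}\;,
\label{R1}\\
|E_n-E_n^{\rm eff}|\le\frac{C}{\Lambda}\,(E_n+z)(E_n^{\rm eff}+z)\;,\qquad
n=1,2,\dots
\label{R2}
\end{gather}

\subsection{Special cases: one oscillator, weak coupling}
\label{special}

For $N=1$, the sums in (\ref{Wexp}) reduce to
\begin{equation}
\label{one}
\varepsilon=\frac{\omega_\mu}{2}\big(M^{1/2}-1\big)\;,\qquad
W=-\frac{(M+1)\,u'^2}{16M^3}\;.
\end{equation}
This is the effective theory of the toy model of \cite{EGS} for an arbitrary
ratio of induced and bare mass. For weak coupling and any $N$, the leading terms
are $\varepsilon\simeq\frac14\sum_\mu\omega_\mu u_\mu^2$ and
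$W\simeq-\frac18|u'|^2$, which are the two additional terms found in \cite{EGS},
Sect.~4.5. For the junction (\ref{MJ}), the latter becomes
$-(e^2C_{\rm qp}/8C_{\rm J}^2)(1+\frac13\cos\phi)$ in ordinary units.

The order of the error in (\ref{R2}) cannot be improved. Consider one linearly
coupled oscillator of frequency $\Lambda$, and $U=\omega_0^2x^2/2$. Then $W=0$,
$E_1^{\rm eff}=\omega_0/2M^{1/2}$, and we may take $z=\max(z_0,\omega_0)$. The
exact normal modes give
$2E_1=(\omega_0^2+2\omega_0\Lambda+M\Lambda^2)^{1/2}-M^{1/2}\Lambda$, so that
\begin{equation}
E_1-E_1^{\rm eff}=\frac{M-1}{4M^{3/2}}\,\frac{\omega_0^2}{\Lambda}\,
\big[1+O(\omega_0/\Lambda)\big]\;.
\end{equation}

When all frequencies of a given environment are increased in proportion to
$\Lambda$, the functions $M$ and $W$ remain fixed, while
$\varepsilon\propto\Lambda$. Two situations must be distinguished. If
$\varepsilon$ is independent of $x$, or is compensated by $V$ so that $U$ is
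fixed, then $H$ converges to $H_{\rm pct}+U+W$ in the sense of (\ref{R1}).
Otherwise the particle is pushed towards the minima of $\varepsilon$. For a
non-degenerate minimum and bounded $V''$, the low-lying levels and $z$ are of
order $\Lambda^{1/2}$, and (\ref{R2}) determines the levels up to $O(1)$. In this
second situation the error is comparable to $W$. The following discussion of
orderings refers to the first situation.

\subsection{Operator ordering: a sharp upper bound}
\label{bound}

Although (\ref{Wexp}) contains terms of both signs, $W$ is never positive. To see
this, we fix $x$ and introduce the two-quantum state $\xi=\chi'-u\cdot A\Theta$.
Eq.~(\ref{Theta}) then reads $A^+\cdot A\Theta=u\cdot A^+\xi$, and (\ref{W})
becomes
\begin{equation}
\label{WS}
W=-\tfrac12|c|^2+\tfrac12\mathcal S\;,\qquad
\mathcal S=\langle\xi,\chi'\rangle_y=\|\xi\|_y^2+\|A\Theta\|_y^2\;.
\end{equation}
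We work in an eigenbasis of $K$. By (\ref{uc}) and (\ref{chi1}),
\begin{equation}
\label{Kb}
\Sigma'_{ij}=\frac{2(c_iu_j+u_ic_j)}{k_i+k_j}\;,\qquad
\chi'=\sum_{ij}\frac{(k_ik_j)^{1/2}}{k_i+k_j}\,c_iu_j\,a_i^+a_j^+\chi\;.
\end{equation}
Write $\xi=2^{-1/2}\sum_{ij}\xi_{ij}a_i^+a_j^+\chi$ with real symmetric
$\xi_{ij}$, so that $\|\xi\|_y^2=\sum_{ij}\xi_{ij}^2$. Then
\begin{equation}
\label{r}
\mathcal S=\sqrt2\;r\cdot c\;,\qquad
r_i=\sum_j\frac{(k_ik_j)^{1/2}}{k_i+k_j}\,\xi_{ij}u_j\;.
\end{equation}
We shall bound both terms of $\mathcal S$ in (\ref{WS}) from below by $|r|^2$.
For the first one, the Cauchy-Schwarz inequality and
$(k_ik_j)^{1/2}\le(k_i+k_j)/2$ give
\begin{equation}
\label{r1}
4|r|^2\le|u|^2\,\|\xi\|_y^2\;.
\end{equation}

For the second one we associate with each triple $(i,j,l)$ the numbers
\[
X_1=k_i^{1/2}u_i\xi_{jl}\;,\qquad X_2=k_j^{1/2}u_j\xi_{li}\;,\qquad
X_3=k_l^{1/2}u_l\xi_{ij}\;,
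\]
and write $(s_1,s_2,s_3)=(k_i,k_j,k_l)$, $s=s_1+s_2+s_3$. We have
$u\cdot A^+\xi=\frac13\sum_{ijl}(X_1+X_2+X_3)\,a_i^+a_j^+a_l^+\chi$, and
$A^+\cdot A$ has the eigenvalue $2s$ on each of these states. Solving for
$\Theta$, and symmetrising the triple sum for $|r|^2$, we find
\begin{equation}
\label{triple}
\|A\Theta\|_y^2=\frac13\sum_{ijl}\frac{(X_1+X_2+X_3)^2}{s}\;,\qquad
|r|^2=\frac13\sum_{ijl}\,\sum_{\rm cyc}\frac{s_1X_2X_3}{(s_1+s_2)(s_1+s_3)}\;,
\end{equation}
where ``cyc'' denotes the three cyclic permutations of $1,2,3$. These sums can
be compared term by term, because
\begin{equation}
\label{kooi}
\frac{(X_1+X_2+X_3)^2}{s}\ge4\sum_{\rm cyc}\frac{s_1X_2X_3}{(s_1+s_2)(s_1+s_3)}
\end{equation}
for all real $X_n$ and positive $s_n$. This is Kooi's inequality for a triangle
\cite{Kooi} in a different parametrisation, and it is proved as follows. Define
$\vartheta_n\in(0,\pi)$ by $\tan(\vartheta_n/2)=s_n(s/s_1s_2s_3)^{1/2}$. The sum
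of the three tangents equals their product, so that
$\vartheta_1+\vartheta_2+\vartheta_3=2\pi$. There are thus unit vectors $e_n$ in
the plane with $e_2\cdot e_3=\cos\vartheta_1$, and cyclically. Since
$(s_1+s_2)(s_1+s_3)=s_1s+s_2s_3$, we have
\[
\cos\vartheta_1=1-\frac{2s_1s}{(s_1+s_2)(s_1+s_3)}\;.
\]
The difference of the two sides of (\ref{kooi}) is therefore
$|X_1e_1+X_2e_2+X_3e_3|^2/s\ge0$.

Hence $4|r|^2\le\|A\Theta\|_y^2$. Multiplying by $|u|^2$ and adding (\ref{r1})
gives $4M|r|^2\le|u|^2\mathcal S$, and (\ref{r}) now yields
\begin{equation}
\mathcal S^2\le2|r|^2|c|^2\le\frac{M-1}{2M}\,\mathcal S\,|c|^2\;.
\end{equation}
Thus $0\le\mathcal S\le(M-1)|c|^2/2M$. Furthermore,
$|c|^2\ge(u\cdot c)^2/|u|^2=M'^2/[16M^2(M-1)]$ by (\ref{uc}). Finally, $c=0$
implies $T=0$ by (\ref{Kb}), and hence $u'=0$ by (\ref{c}). Comparing with
(\ref{one}), we arrive at the following statement.

\medskip\noindent
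\textbf{Result II.} \emph{For every environment,
$-\frac12|c|^2\le W\le-(M+1)|c|^2/4M$. In particular, $W(x)<0$ wherever
$u'(x)\ne0$. Wherever $M(x)>1$,}
\begin{equation}
\label{Wstar}
W(x)\le W_*(x)\equiv-\frac{M+1}{M-1}\;\frac{M'^2}{64M^3}\;,
\end{equation}
\emph{and equality holds for a single oscillator.}

\medskip\noindent
The inequality (\ref{Wstar}) carries over to continuous spectra by the
convergence noted in Sect.~\ref{heff}.

As an application, let $U=0$, and let $u'$ vanish at infinity but not
identically. In the coordinate $\int M^{1/2}dx$, $H_{\rm eff}$ describes a
particle of constant mass in a non-trivial attractive well, which in one
dimension has a bound state. By (\ref{R2}), $H$ has a bound state as well when
the frequencies are scaled up sufficiently. This is the analogue of binding by
curvature in a waveguide \cite{ES}.

\subsection{Operator ordering: the inverse problem}
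\label{inverse}

Conversely, let $M(x)$ be prescribed, with $M$, $M'$, $M''$ bounded and
continuous, and $\inf M>1$. We call a function regular if it is bounded and has a
bounded, continuous derivative. We wish to realise $W=W_*-q^2$ for a given
regular function $q$.

Take three oscillators with frequencies $\Lambda$, $\Lambda$ and
$\lambda\Lambda$, and couplings
\begin{equation}
\label{three}
u=(\rho\cos\theta,\ \rho\sin\theta,\ u_3)\;,\qquad\rho^2=M-1-u_3^2\;.
\end{equation}
Here $u_3$ will be a smooth function of $M$, with $u_3^2<\inf M-1$, and
$\theta(x)$ is to be determined. The mass is $M(x)$ by construction. At a given
point we may rotate the two degenerate oscillators so that $u=(\rho,0,u_3)$ and
$u'=(\rho',\rho\theta',u_3')$. Now $W$ is a quadratic form in $u'$ whose
coefficients are smooth in $u$, and it is invariant under reflection of the
second axis. Therefore
\begin{equation}
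\label{split}
W=-w_\lambda(M)\,M'^2-t_\lambda(M)\,\theta'^2\;,
\end{equation}
with smooth functions $w_\lambda$ and $t_\lambda$ which do not depend on
$\Lambda$. By Result~II, $t_\lambda>0$.

For $u_3=0$ the third oscillator drops out, and the first term in (\ref{split})
is the single-oscillator value $W_*\equiv-w_*(M)M'^2$. The choice
$\theta'=q/t_\lambda^{1/2}$ solves the problem. Note that $\kappa_{00}(x,\omega)$
does not depend on $\theta$. Not even the full frequency-dependent mass, and with
it $\varepsilon$, determines $W$.

The third oscillator serves to make $\varepsilon$ constant. One dressed frequency
equals $\Lambda$. The other two follow from the trace and the determinant of
$\mathcal N^2$, which give
\[
(\nu_1+\nu_3)^2/\Lambda^2=(\lambda+M^{1/2})^2+(\lambda^2-1)u_3^2\;.
\]
With $a=1+\sup M^{1/2}$ and large $\lambda$, we choose $u_3>0$ according to
\begin{equation}
u_3^2=\frac{(\lambda+a)^2-(\lambda+M^{1/2})^2}{\lambda^2-1}\;,
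\end{equation}
and obtain $\varepsilon=\Lambda(a-1)/2$, independent of $x$.

To find $w_\lambda$ we put $\theta'=0$, so that only the axes 1 and 3 contribute.
For $\lambda\to\infty$, both $u_3$ and $du_3/dM$ are $O(\lambda^{-1/2})$, and on
these axes $\Lambda^2\mathcal N^{-2}=\Lambda^2G^{-1/2}\Omega^{-2}G^{-1/2}$ tends
to ${\rm diag}(1/M,0)$. The eigenvectors thus approach the axes, and the
components of $\hat u$ and $\hat v/M'$ along the fast mode tend to zero. Since
the frequency-dependent coefficients in (\ref{Wexp}) are bounded, we conclude
that $w_\lambda\to w_*$, uniformly on the range of $M$. Suppose now that
$M'=\sigma q$ with a regular function $\sigma$. We fix $\lambda$ so large that
$|w_\lambda-w_*|\,\sigma^2\le1/2$, and put
\begin{equation}
\theta'=q\,\Big[\frac{1-(w_\lambda-w_*)\sigma^2}{t_\lambda}\Big]^{1/2}\;.
\end{equation}
This function is regular, so that (\ref{ass}) holds with a $\Lambda$-independent
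$b$, and (\ref{split}) gives exactly $W=W_*-q^2$.

\medskip\noindent
\textbf{Result III.} \emph{For $M$ as above and any regular $q$, two oscillators
of equal frequency produce the mass $M$ and the potential $W=W_*-q^2$. If
$M'=\sigma q$ with regular $\sigma$, in particular if $\inf|q|>0$, three
oscillators produce the same $M$ and $W$ together with a constant $\varepsilon$.
For every fixed $V$ which satisfies (\ref{assU}) in place of $U$, the operator
$H-\varepsilon$ then converges to $H_{\rm pct}+V+W$ as $\Lambda\to\infty$, with
the bounds (\ref{R1}) and (\ref{R2}).}

\medskip\noindent
Let us say that an ordering is realised if the corresponding kinetic energy
equals $H_{\rm pct}+W$ up to an additive constant. There are two cases.

If the non-linearity may extend over the whole line, \emph{every} ordering is
realised. Indeed, any regular potential lies a finite distance below $W_*$ after
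a sufficiently large constant has been subtracted. For $M$ with a bounded,
continuous third derivative, this includes all von Roos orderings, which differ
from $H_{\rm pct}$ by multiples of $M''/M^2$ and $M'^2/M^3$. The arbitrariness
found in \cite{KMH} for general confining potentials is thus already present for
three linear oscillators in the model (\ref{H}).

If the non-linearity is localised, i.e.\ $u'\to0$ for $|x|\to\infty$, then $W$
and $M'$ vanish at infinity. For the orderings (\ref{pct}) and (\ref{weyl}) the
additive constant must then be zero, and Result~II becomes a real restriction.
The pct ordering requires $W=0$, so it is \emph{never} realised unless the
coupling is linear. Weyl ordering requires $W=-M'^2/32M^3$, and
\begin{equation}
W_*+\frac{M'^2}{32M^3}=\frac{M-3}{M-1}\;\frac{M'^2}{64M^3}\;.
\end{equation}
It is therefore possible \emph{only if $M\ge3$ wherever $M'\neq0$}. Conversely,
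if $\inf M>3$ and $M'\to0$ at infinity, we may apply Result~III with
$q=M'\,[(M-3)/(64M^3(M-1))]^{1/2}$. Then $u'$ is $M'$ times a bounded vector, so
that the non-linearity is localised, and the limit of $H-\varepsilon$ is exactly
$H_{\rm W}+V$. The threshold $m(x)=3m$ is thus sharp.

\section{Conclusion}
\label{con}

We have determined the low-energy Hamiltonian of a particle which is coupled
non-linearly, and with arbitrary strength, to an environment of fast
oscillators. The factorisation (\ref{Q2}) allowed us to control the
approximation uniformly in the number of oscillators and in the cutoff. The
perturbative conclusion of \cite{EGS} is thereby replaced by a quantitative
statement: the mass does not fix the quantum theory, but it fixes an upper bound
$W_*$ for the potential which distinguishes one quantisation from another. A
single oscillator attains the bound, and three oscillators suffice to produce any
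regular potential which stays a finite distance below it.

The results concern one slow coordinate and a harmonic environment with a gap.
For continuous spectra we have shown that the estimates hold for all
discretisations and that $W$ converges; we have not constructed the full
Hamiltonian without a cutoff. Finally, $W$ is resolved only for energies small
compared to $\Lambda^{1/2}$, in the units used here. This condition fails when an
uncompensated zero-point energy localises the particle, and it has to be checked
for a real tunnel junction, whose Josephson energy and quasiparticle capacitance
cannot be varied independently.

\end{document}
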